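\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\eps{\varepsilon}

\title[Littlewood's conjecture for quadratic series]
{On Littlewood's conjecture for pairs of quadratic series in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotesize
\textbf{MSC Numbers (2020): 11J61-11J13 (primary), 11R58-11J68 (secondary)}
\normalsize

\begin{abstract}
Littlewood's conjecture is open even for pairs of quadratic irrationals such as $(\sqrt2,\sqrt3)$.
We settle the corresponding question for Laurent series over a field $k$ of characteristic two.
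Every pair of quadratic series over $k$ satisfies Littlewood's conjecture if and only if $k$ is algebraic
over $\F_2$. In that case the Littlewood product is infinitely often smaller than a negative power of the
denominator, and we show that no single exponent works for all pairs and all finite fields.
The method also applies to some transcendental series, and to some algebraic pairs in odd characteristic.
It does not decide the case of two quadratic series in odd characteristic.
\end{abstract}

\section{Introduction}\label{intro}

Littlewood conjectured that $\inf_{q\geq1}q\,\|q\alpha\|\,\|q\beta\|=0$ for all real numbers $\alpha$ and $\beta$,
where $\|x\|$ is the distance from $x$ to the nearest integer. Cassels and Swinnerton-Dyer proved this
when $\alpha$ and $\beta$ lie in the same cubic field \cite{CS}, and Einsiedler, Katok and Lindenstrauss
proved that the exceptions form a set of Hausdorff dimension zero \cite{EKL}. Both members of an exceptional
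pair must be badly approximable, so the simplest candidates are two quadratic irrationals from different
fields. The answer is unknown even for $(\sqrt2,\sqrt3)$, see \cite[\S1]{ANL}.

Davenport and Lewis posed the same problem for power series \cite{DL}. Let $k$ be a field, and set
$$A=k[t],\qquad K=k(t),\qquad K_\infty=k((t^{-1})).$$
For $x\in K_\infty$ we write $|x|=2^{\deg x}$, and we let $\|x\|$ be the distance from $x$ to $A$.
Given $\alpha,\beta\in K_\infty$, the Littlewood product of a polynomial $Q\neq0$ is
$$\Lambda(Q)=|Q|\,\|Q\alpha\|\,\|Q\beta\|.$$
The pair $(\alpha,\beta)$ satisfies Littlewood's conjecture if $\inf_{Q\neq0}\Lambda(Q)=0$.

\begin{quote}
\textbf{Davenport-Lewis Theorem \cite{DL}:}
\emph{If $k$ is infinite, some pair in $K_\infty$ does not satisfy Littlewood's conjecture.}
\end{quote}

Baker gave an explicit counterexample in characteristic zero \cite{Baker}. Over a finite field the problem is
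open, see \cite[\S1.1]{Hofer} for its current status. Adamczewski and Bugeaud used continued fractions to
construct non-trivial pairs, some of them algebraic, that satisfy the conjecture \cite{AB}. More is known about
the $t$-adic variant introduced by de Mathan and Teuli\'e. Over a finite field it holds for quadratic
series \cite{MT}, while it fails for other series in every odd characteristic \cite{ANL}, \cite{LS}.

Here we study the analog of the pair $(\sqrt2,\sqrt3)$. A series in $K_\infty$ is called quadratic if it has
degree two over $K$. Our main result gives a complete answer in characteristic two. We know of no earlier
proof, over any field, that all quadratic pairs satisfy the conjecture.

\begin{theorem}\label{t1}
For a field $k$ of characteristic two, the following statements are equivalent:
\begin{enumerate}
\item Every pair of quadratic series in $K_\infty$ satisfies Littlewood's conjecture.
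\item For every such pair there is a constant $c>0$ such that $\Lambda(Q)\leq|Q|^{-c}$ for polynomials $Q$
of arbitrarily large degree.
\item The field $k$ is algebraic over $\F_2$.
\end{enumerate}
\end{theorem}

The real analog of (2) is false whenever $1,\alpha,\beta$ are linearly independent over $\mathbb{Q}$,
by a theorem of Schmidt \cite{Schmidt}.

The implication from (3) to (2) comes from a result valid in every characteristic $p>0$.
Let $k$ be finite, let $L\subseteq K_\infty$ be a quadratic extension of $K$, and let $\Tr:L\rightarrow K$ be the trace.
We say that $\eta\in K_\infty$ is \emph{$L$-admissible} if there are series $\eta_0=\eta,\eta_1,\eta_2,\dots$ in
$K_\infty$ satisfying
\begin{equation}\label{adm}
\eta_i=\eta_{i+1}^p+a_i,\qquad a_i\in L,\qquad \Tr(a_i)=0,
\end{equation}
where the set $\{a_0,a_1,\dots\}$ is finite. For instance, $\eta$ is $L$-admissible if $\eta^p-\eta$ is an
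element of $L$ of trace zero.

\begin{theorem}\label{t2}
Let $k$ be a finite field, and let $L\subseteq K_\infty$ be a quadratic extension of $K$. Let $\gamma$ be a
$K$-linear combination of $L$-admissible series. Then, for every $\alpha\in L$ and every $\beta\in L+L\gamma$,
there is a constant $c>0$ such that $\Lambda(Q)\leq|Q|^{-c}$ for polynomials $Q$ of arbitrarily large degree.
\end{theorem}

Characteristic two is special because there every element of $K$ has trace zero.
The exponent $c$ produced by the proof depends on the pair, and this cannot be avoided.

\begin{theorem}\label{t3}
For every $\delta>0$ there are a finite field $k$ of characteristic two and a pair of quadratic series in
$K_\infty$ such that $\Lambda(Q)\geq\frac1{16}|Q|^{-\delta}$ for every polynomial $Q\neq0$.
\end{theorem}

The denominators in Theorem \ref{t2} are traces of multiples of a unit that is congruent to $1$ modulo a suitable
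polynomial. Units were used in this way by Peck \cite{Peck}, and by de Mathan and Teuli\'e \cite{MT}, to
approximate elements of the field containing the unit. Our point is that the Frobenius powers of the unit also
approximate series outside that field. The use of Frobenius to produce good approximations goes back to
Mahler \cite{Mahler}. The descent used for Theorem \ref{t3} is modelled on the arguments of Voloch \cite{Voloch}
and de Mathan \cite{deMathan} for a single series. The pairs in \S\ref{translates} are formal analogs of the
Angelesco systems of Hermite-Pad\'e approximation \cite{NS}.

\begin{remark}
We do not settle the problem of Davenport and Lewis for arbitrary pairs over any finite field.
Nor do we settle it for two quadratic series in odd characteristic, see Remark \ref{odd}.
\end{remark}

\section{Units and Frobenius powers}\label{units}

Every $x\in K_\infty$ is uniquely the sum of a polynomial and a series $\{x\}$ of negative degree, and
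$\|x\|=|\{x\}|$. The following properties are immediate, and we use them throughout:
\begin{enumerate}
\item $\|x\|\leq\frac12$ and $\|x\|\leq|x|$,
\item $\|x+y\|\leq\max(\|x\|,\|y\|)$,
\item $\|bx\|\leq|b|\,\|x\|$ for $b\in A$, and
\item $\|x^p\|=\|x\|^p$ in characteristic $p>0$.
\end{enumerate}

Assume that $k$ is perfect of characteristic $p$. If $x\in K_\infty$ and $x^p\in K$, then $x^p$ has derivative zero.
Hence $x^p\in k(t^p)=K^p$, and $x\in K$. In particular, every quadratic extension $L\subseteq K_\infty$ of $K$
is separable. We write $x\mapsto\bar x$ for its non-trivial automorphism, and $B$ for the integral closure of $A$
in $L$. Note that $\Tr(B)\subseteq A$, and that every element of $L$ is taken into $B$ by multiplication by some
non-zero polynomial.

\begin{lemma}\label{as}
Let $k$ be algebraic over $\F_2$, and let $x\in K_\infty$ be quadratic. Then $x=u+v\eta$, where $u,v\in K$ and
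$\eta^2+\eta\in K$. The coefficients of $x$ lie in a finite subfield of $k$, over which $x$ is still quadratic.
\end{lemma}

\begin{proof}
By separability, $x^2+vx+w=0$ with $v,w\in K$ and $v\neq0$. Thus $y=x/v$ satisfies $y^2+y\in K$.
So does $\eta=\{y\}$, which differs from $y$ by a polynomial. This proves the first statement.
Set $r=\eta^2+\eta$. Since $|\eta|<1$, we have $\eta=\sum_{i\geq0}r^{2^i}$. Any finite subfield over which
$u$, $v$ and $r$ are defined has the required properties.
\end{proof}

In the rest of this section $k$ is finite.

\begin{lemma}\label{unit}
Let $N\in A$ be non-zero, and let $M$ be a real number. There is a unit $\eps\in B^*$ satisfying
$$\eps\bar\eps=1,\qquad \eps\equiv1\ (\mathrm{mod}\ NB),\qquad|\eps|\geq M.$$
\end{lemma}

\begin{proof}
Since $L\subseteq K_\infty$, there are two places of $L$ over the place at infinity. They are given by
$x\mapsto|x|$ and $x\mapsto|\bar x|$. By the unit theorem for function fields, the group of $S$-units has rank
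$\#S-1$ \cite[Ch. 14]{Rosen}. Hence $B$ contains a unit $u$ that is not constant.
As $u\bar u\in k^*$, we have $|u|\,|\bar u|=1$, so $|u|\neq1$. Replacing $u$ by its inverse if needed, we
assume $|u|>1$. The groups $k^*$ and $(B/NB)^*$ are finite. We take $\eps=u^n$, where $n$ is a large common
multiple of their orders.
\end{proof}

\begin{proposition}\label{key}
For every finite set of $L$-admissible series there is a unit $\eps\in B^*$, with $\eps\bar\eps=1$ and
$|\eps|\geq2$, such that each series $\eta$ in the set satisfies
$$\|\eps^h\eta\|\leq2^{-h}\qquad\textnormal{for }h=1,p,p^2,\dots$$
\end{proposition}

\begin{proof}
Let $\Sigma$ be the finite set of all the elements $a_i$ that occur in (\ref{adm}) for the given series.
Choose a non-zero $N\in A$ with $N\Sigma\subseteq B$. Let $\eps$ be as in Lemma \ref{unit}, with $|\eps|\geq2$ and
$|\eps|\geq2|\bar a|$ for every $a\in\Sigma$.

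Let $a\in\Sigma$ and $m\geq1$. Then $(\eps^m-1)a\in B$. Since $\Tr(a)=0$, we get
$$\eps^ma+\eps^{-m}\bar a=\Tr(\eps^ma)=\Tr\big((\eps^m-1)a\big)\in A.$$
Therefore
\begin{equation}\label{small}
\|\eps^ma\|\leq|\eps|^{-m}|\bar a|\leq2^{-m}.
\end{equation}
Now let $h=p^j$. Iterating (\ref{adm}) gives $\eta=\eta_j^h+\sum_{i<j}a_i^{p^i}$, whence
$$\eps^h\eta=(\eps\eta_j)^h+\sum_{i=0}^{j-1}\Big(\eps^{h/p^i}a_i\Big)^{p^i}.$$
The first term satisfies $\|(\eps\eta_j)^h\|=\|\eps\eta_j\|^h\leq2^{-h}$. Every other term satisfies the same bound,
by (\ref{small}) with $m=h/p^i$. The result follows.
\end{proof}

\section{Translates of a quadratic series}\label{translates}

In this section $k$ is any field of characteristic two. Let $\phi\in\F_2((t^{-1}))$ be the continued fraction
$[0;t,t,t,\dots]$. It satisfies
$$\phi^2+t\phi+1=0,\qquad|\phi|=\tfrac12.$$
A root of this equation in $K$ would be a unit of $A$, hence a constant. So $\phi$ is quadratic, and its
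conjugate is $\phi+t$. For $\lambda\in k$, the substitution $t\mapsto t+\lambda$ is an isometric involution of
$K_\infty$ that preserves $A$. We study the pair of quadratic series
\begin{equation}\label{pair}
\alpha=\phi(t),\qquad\beta=\phi(t+\lambda).
\end{equation}
Note that $\|Q\beta\|=\|Q(t+\lambda)\phi\|$ for every $Q\in A$.

Let $\mu:A\rightarrow k$ be the linear map that sends $P$ to the coefficient of $t^{-1}$ in $P\phi$. Then
$\|Q\phi\|<2^{-n}$ if and only if $\mu(t^iQ)=0$ for $0\leq i<n$. We set $\mu_i=\mu(t^i)\in\F_2$, and we write
$H_n=\det(\mu_{i+j})_{0\leq i,j<n}$, with $H_0=1$.

\begin{lemma}\label{hankel}
We have $H_n=1$ for every $n\geq0$.
\end{lemma}

\begin{proof}
Otherwise $H_n=0$, and there is a polynomial $Q\neq0$ of degree less than $n$ with $\|Q\phi\|<2^{-n}$.
Let $P$ be the polynomial part of $Q\phi$. The norm
$$(P+Q\phi)(P+Q\phi+Qt)=P^2+tPQ+Q^2$$
is a non-zero polynomial. Its absolute value is $\|Q\phi\|\cdot2|Q|<1$, which is a contradiction.
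\end{proof}

\begin{lemma}\label{normal}
Let $n,m\geq0$. Assume that $\lambda$ is transcendental over $\F_2$, or algebraic of degree larger than $2nm$.
If $Q\in A$ satisfies
$$\deg Q<n+m,\qquad\|Q\alpha\|<2^{-n},\qquad\|Q\beta\|<2^{-m},$$
then $Q=0$.
\end{lemma}

\begin{proof}
The last two conditions say that $Q$ is annihilated by the $n+m$ linear forms
$$Q\mapsto\mu(t^iQ)\quad(0\leq i<n),\qquad Q\mapsto\mu\big(t^jQ(t+\lambda)\big)\quad(0\leq j<m).$$
It suffices to prove that these forms are linearly independent on the space of polynomials of degree less than
$n+m$. We evaluate them at the polynomials $t^a(t+\lambda)^m$, for $0\leq a<n$, and $t^n(t+\lambda)^b$,
for $0\leq b<m$. This gives the square matrix
$$\left(\begin{array}{cc}
\mu\big(t^{i+a}(t+\lambda)^m\big)&\mu\big(t^{i+n}(t+\lambda)^b\big)\\[4pt]
\mu\big(t^{j+m}(t+\lambda)^a\big)&\mu\big(t^{j+b}(t+\lambda)^n\big)
\end{array}\right),$$
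whose entries are polynomials in $\lambda$ with coefficients in $\F_2$.

The first $n$ rows have degree at most $m$ in $\lambda$, and their coefficients of $\lambda^m$ form the matrix
$(\mu_{i+a}\mid0)$. The last $m$ rows have degree at most $n$, and their coefficients of $\lambda^n$ form the
matrix $(0\mid\mu_{j+b})$. Thus the determinant is a polynomial of degree $2nm$ over $\F_2$, with leading
coefficient $H_nH_m=1$. By hypothesis it does not vanish at $\lambda$.
\end{proof}

\begin{proposition}\label{quarter}
For the pair (\ref{pair}), the inequality $\Lambda(Q)\geq\frac14$ holds in each of the following cases:
\begin{enumerate}
\item $\lambda$ is transcendental over $\F_2$, and $Q\neq0$ is arbitrary.
\item $\lambda$ has degree larger than $(R+1)^2/2$ over $\F_2$, and $Q\neq0$ has degree at most $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\|Q\alpha\|=2^{-n_0-1}$ and $\|Q\beta\|=2^{-m_0-1}$, where $n_0,m_0\geq0$. If $\Lambda(Q)<\frac14$, then
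$\deg Q<n_0+m_0$. Choose integers $0\leq n\leq n_0$ and $0\leq m\leq m_0$ with $n+m=\deg Q+1$. In case (2) we have
$2nm\leq(R+1)^2/2$. In either case Lemma \ref{normal} gives $Q=0$, which is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

We need one more lemma, which carries a lower bound from small degrees to all degrees.

\begin{lemma}\label{descent}
Let $k$ be a finite field of characteristic two, consider the pair (\ref{pair}), and let $h$ be a power of $2$.
For every polynomial $Q\neq0$ there is a polynomial $Q'\neq0$ satisfying
$$h\deg Q'\leq\deg Q,\qquad\Lambda(Q')^h\leq4^h\Lambda(Q).$$
\end{lemma}

\begin{proof}
From $\phi^2=t\phi+1$ we obtain $\phi^h\equiv t^{h-1}\phi\ (\mathrm{mod}\ A)$ by repeated squaring.
Likewise, $\beta^h\equiv(t+\lambda)^{h-1}\beta\ (\mathrm{mod}\ A)$. Hence
\begin{equation}\label{power}
\|Qx^h\|\leq2^{h}\|Qx\|\qquad\textnormal{for }x\in\{\alpha,\beta\}.
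\end{equation}
Since $k$ is perfect, we can write $Q=\sum_{i=0}^{h-1}t^iQ_i^h$ with $Q_i\in A$. Each series $t^i\{Q_ix\}^h$ has
negative degree, so
$$\{Qx^h\}=\sum_{i=0}^{h-1}t^i\{Q_ix\}^h.$$
In both sums, the term of index $i$ involves only exponents congruent to $i$ modulo $h$. There is no
cancellation, and therefore $|Q_i|^h\leq|Q|$ and $\|Q_ix\|^h\leq\|Qx^h\|$ for every $i$.
By (\ref{power}), we can take any non-zero $Q_i$ as $Q'$.
\end{proof}

\subparagraph{Proof of Theorem \ref{t2}}
Write $\beta=u+v\gamma$ with $u,v\in L$. If $v=0$, we replace $(v,\gamma)$ by $(1,0)$, so we can assume $v\neq0$.
Choose a non-zero $d\in A$ such that, for $\xi=d/v$, the following conditions hold:
\begin{enumerate}
\item The elements $\xi$, $\xi\alpha$ and $\xi u$ belong to $B$.
\item We have $d\gamma=b_1\eta^{(1)}+\dots+b_s\eta^{(s)}$, where each $b_i$ is a polynomial and each $\eta^{(i)}$ is
$L$-admissible.
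\end{enumerate}
Let $\eps$ be the unit given by Proposition \ref{key} for $\eta^{(1)},\dots,\eta^{(s)}$. For every power $h$ of $p$, set
$$Q_h=\Tr(\xi\eps^h)=\xi\eps^h+\bar\xi\eps^{-h}\in A.$$
For large $h$ we have $|Q_h|=|\xi|\,|\eps|^h$. The constants implied by $\ll$ below do not depend on $h$.

If $x\in\{\alpha,u\}$, then $\Tr(\xi x\eps^h)$ is a polynomial, and
$$Q_hx-\Tr(\xi x\eps^h)=\bar\xi(x-\bar x)\eps^{-h}.$$
Hence $|Q_h|\,\|Q_h\alpha\|\ll1$ and $\|Q_hu\|\ll|\eps|^{-h}\leq2^{-h}$. On the other hand,
$$Q_hv\gamma=\sum_{i=1}^sb_i\,\eps^h\eta^{(i)}+\bar\xi v\gamma\,\eps^{-h},$$
so $\|Q_hv\gamma\|\ll2^{-h}$ by Proposition \ref{key}. We conclude that $\|Q_h\beta\|\ll2^{-h}$, and therefore
$$\Lambda(Q_h)\ll2^{-h}\ll|Q_h|^{-1/\deg\eps}.$$
Any positive constant $c<1/\deg\eps$ has the required property. \qed

\subparagraph{Proof of Theorem \ref{t1}}
Clearly (2) implies (1). If $k$ contains an element $\lambda$ that is transcendental over $\F_2$, then the
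quadratic pair (\ref{pair}) violates Littlewood's conjecture by Proposition \ref{quarter}. Thus (1) implies (3).

Assume (3), and let $\alpha$ and $\beta$ be quadratic. Neither $|x|$ nor $\|x\|$ changes when the field of constants
is enlarged. By Lemma \ref{as}, we can therefore assume that $k$ is finite, and that $\beta=u+v\eta$ with
$u,v\in K$ and $r=\eta^2+\eta\in K$. Set $L=K(\alpha)$. Then $\Tr(r)=2r=0$, so (\ref{adm}) holds with $\eta_i=\eta$
and $a_i=r$ for all $i$. Hence $\eta$ is $L$-admissible, and (2) follows from Theorem \ref{t2}. \qed

\subparagraph{Proof of Theorem \ref{t3}}
Fix an integer $R\geq8/\delta$. Let $k=\F_2(\lambda)$, where $\lambda$ is algebraic of degree larger than
$(R+1)^2/2$, and consider the pair (\ref{pair}). Given $Q\neq0$, let $h$ be the least power of $2$ with
$\deg Q\leq hR$. Then $h\leq1+2\deg Q/R$. The polynomial $Q'$ in Lemma \ref{descent} has degree at most $R$, so
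$\Lambda(Q')\geq\frac14$ by Proposition \ref{quarter}. It follows that
$$\Lambda(Q)\geq4^{-h}\Lambda(Q')^h\geq16^{-h}\geq\tfrac1{16}|Q|^{-8/R}\geq\tfrac1{16}|Q|^{-\delta}.$$
\qed

\section{Computing explicit approximations}

\begin{example}
Let $k=\F_2$, and set
$$\alpha=\sum_{i\geq0}t^{-2^i},\qquad\beta=\sum_{i\geq0}(t+1)^{-2^i}.$$
These series satisfy $\alpha^2+\alpha=1/t$ and $\beta^2+\beta=1/(t+1)$. They generate different fields, as one is
ramified only at $t$ and the other only at $t+1$. The two equations show that $\Lambda(Q^2)=\Lambda(Q)^2$ whenever
$t(t+1)$ divides $Q$. For $P=t(t+1)^2$ we find
$$\{P\alpha\}=t^{-3}+\cdots,\qquad\{P\beta\}=t^{-1}+\cdots,$$
so $\Lambda(P)=\frac12$. We conclude that $\Lambda(Q)=|Q|^{-1/3}$ for every $Q=P^{2^j}$.
\end{example}

\begin{example}
Consider the pair (\ref{pair}), with $\lambda$ algebraic over $\F_2$. Write $\lambda=\zeta+\zeta^{-1}$, and let $n$ be
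the order of the root of unity $\zeta$. Since $\phi+\phi^{-1}=t$, the series $D_m=\phi^m+\phi^{-m}$ is the Dickson
polynomial of degree $m$. The identity
$$D_m\phi=D_{m-1}+\phi^{m-1}+\phi^{m+1}$$
gives $|D_m|\,\|D_m\alpha\|=2$ for $m\geq2$. Furthermore, $D_n(\lambda)=\zeta^n+\zeta^{-n}=0$, so $t+\lambda$
divides $D_n$.

The series $\eta=\beta/(t+\lambda)$ satisfies $\eta=\eta^2+(t+\lambda)^{-2}$. For $h=2^j$ and $Q=D_n^h=D_{nh}$,
this gives $Q\eta\equiv(D_n\eta)^h\ (\mathrm{mod}\ A)$. Hence $\|Q\beta\|\leq2^{1-h}$, and
$$\Lambda(Q)\leq4\,|Q|^{-1/n}\qquad\textnormal{for }j\geq1.$$
Together with Proposition \ref{quarter}, this shows directly that the pair (\ref{pair}) satisfies Littlewood's
conjecture precisely when $\lambda$ is algebraic over $\F_2$.
\end{example}

\begin{example}
Let $k$ be finite of characteristic two, and let $\alpha$ be quadratic. Theorem \ref{t2} applies to every $\beta$ in a
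biquadratic extension of $K$ inside $K_\infty$ that contains $\alpha$. It also applies to every paperfolding series
$$\beta=\sum_{i\geq0}r_i^{2^i},\qquad r_i\in\left\{\frac t{t^4+1},\frac{t^3}{t^4+1}\right\},$$
as we see by taking $\eta_j=\sum_{i\geq0}r_{i+j}^{2^i}$ in (\ref{adm}). There are uncountably many of these series,
so all but countably many of them are transcendental.
\end{example}

\begin{example}
Let $k$ be finite of odd characteristic $p$. Let $D\in A$ have a square root $\alpha\in K_\infty$ that is not in $K$,
and let $w\in K$ satisfy $|w|<|\alpha|^p$. The element $a=-w\alpha^{-p}$ of $K(\alpha)$ has trace zero, so
$\eta=\sum_{i\geq0}a^{p^i}$ is $K(\alpha)$-admissible. The series $\beta=\alpha\eta$ is a root of
$$X^p-D^{(p-1)/2}X-w.$$
By Theorem \ref{t2}, the algebraic pair $(\alpha,\beta)$ satisfies Littlewood's conjecture.
\end{example}

\begin{remark}\label{odd}
In odd characteristic, a square root $\beta$ of a polynomial $g$ satisfies $\beta^h=g^{(h-1)/2}\beta$ for every power
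$h$ of $p$. The factor $g^{(h-1)/2}$ grows exponentially with $h$, and it cancels the gain $2^{-h}$ on which
Proposition \ref{key} relies. For this reason our argument does not decide the case of two quadratic series
when $p$ is odd.
\end{remark}

\end{document}
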